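\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Cov}{\mathrm{cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Realisable Characteristics of Random Marked Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
The mark covariance function of a random marked set need not be positive definite. We determine what it can be. If the domain has a spectral density and a positive set covariance, or if it covers more than half of the space, the function is a covariance function times the exponential of a bounded variogram. Every such product is a mark covariance function, and the value one half is sharp. We then solve the joint realisability problem for the conditional mean mark, the mark covariance function and the mark variogram in the symmetric nondegenerate case, both on bounded sets of lags and, for finitely dependent models, on the whole space. The first two can be any local Fourier transforms and the third any continuous function. Much of this freedom remains when the marks come from a prescribed Gaussian random field. In dimension at most three we determine exactly which Mat\'ern models can be confused under preferential sampling.

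\bigskip
{\bf Classification.} Primary: 60G60, 60D05; secondary: 60G15, 42A82, 62M30

\section{Introduction}

Geostatistics rests on the theorems of Bochner and Schoenberg, which say which functions may serve as covariance functions and variograms. They presuppose that the places where a quantity is observed have nothing to do with its values. This fails under preferential sampling \cite{DMS}, and it fails when the quantity exists only on a region shaped by the quantity itself. Ballani, Kabluchko and Schlather \cite{BKS} introduced random marked closed sets for such data. All second-order characteristics are then conditional on the event that both locations belong to the random domain.

Conditioning destroys the classical definiteness properties. For marked point processes this was observed by W\"alder and Stoyan \cite{WS} and studied systematically by Schlather \cite{Sch}, partly through constructions that use the discreteness of the domain. For domains of positive volume, \cite{BKS} contains examples in which the mark covariance function is not positive definite, and a Gaussian model in which it is. These examples leave open what replaces Bochner's theorem, how the different characteristics constrain each other, and what they reveal about an underlying random field.

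One might expect no usable answer. The set covariance of the domain enters every characteristic, and set covariances have no tractable description. Matheron's conjectured characterization \cite{Mat} is false \cite{LR}, and the known necessary and sufficient conditions cannot be checked in practice; see \cite{ELMM} for the present state. However, the characteristics of a marked set are quotients, and we show that on a ball \emph{every} positive even Fourier transform is, up to a constant, a quotient of two set covariances. Random marked sets can therefore be mixed with weights that depend on the lag. Our results for stationary models are as follows.

1. For a large class of domains, the mark covariance functions are exactly the products $\varphi\,\ee^{g}$, where $\varphi$ is a covariance function and $g$ is a bounded variogram.

2. Every domain of volume fraction $p>1/2$ belongs to this class. Just below $1/2$ there are mixing models whose mark covariance function has not even a signed spectral measure.

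3. The conditional mean mark, the mark covariance function and the mark variogram can be prescribed independently, subject only to strict versions of two trivial inequalities, to evenness, and to local regularity conditions which are also necessary.

4. For a given Gaussian field, a preferential design can produce arbitrary characteristics, except that the variogram is constrained near the origin. For Mat\'ern fields in dimension $d\leq3$ with smoothness $\nu\leq1$, exactly $\nu$ and the microergodic parameter can be read off. For $\nu>1$ nothing can be read off except that $\nu>1$.

Some questions are not settled here. In 3 and 4 we do not treat the cases of equality in the trivial inequalities, or conditional mean marks that are not even. The domains we construct may have small volume fraction, which by Theorem \ref{thm:half} cannot be avoided in general.

\bigskip

Section \ref{sec:def} fixes the notation. Section \ref{sec:bochner} deals with the mark covariance function alone, and Section \ref{sec:joint} with all characteristics together. Section \ref{sec:gauss} is devoted to Gaussian fields. The proofs are given in Section \ref{sec:proofs}.

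\section{Second-order characteristics}\label{sec:def}

By a \emph{model} we mean a stationary random marked closed set $(\Xi,Z)$ in $\RR^d$ in the sense of \cite{BKS} with $\EE[Z(o)^2\mathbf 1_\Xi(o)]<\infty$. Thus $\Xi$ is a random closed set and $Z$ is a real upper semi-continuous function on $\Xi$. Here $o$ is the origin, and $B_r(x)$ will denote the closed ball of radius $r$ about $x$. Let
\[
C(h)=\PP(o,h\in\Xi),\qquad p=C(o)
\]
be the set covariance and the volume fraction. At lags with $C(h)>0$ we use the characteristics of \cite[Section 3]{BKS} in their form as conditional expectations:
\begin{align*}
E(h)&=\EE[Z(o)\mid o,h\in\Xi],&
\kappa(h)&=\EE[Z(o)Z(h)\mid o,h\in\Xi],\\
\Cov(h)&=\kappa(h)-E(h)E(-h),&
\gamma(h)&=\tfrac12\EE[(Z(o)-Z(h))^2\mid o,h\in\Xi].
\end{align*}
A model \emph{realises} given functions on a set $W$ of lags if $C>0$ on $W$ and its characteristics equal these functions on $W$. A \emph{window} is a ball $W=B_R(o)$.

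A model is \emph{symmetric} if its law is invariant under $x\mapsto-x$. Then $E$ is even, and the triple $(E,\Cov,\gamma)$ determines the other usual characteristics. The conditional variance is $V=\Cov+\gamma$, the mark correlation function is $\Cov/V$, and $k_{mm}=(\Cov+E^2)/E(o)^2$. A model is \emph{finitely dependent} if its restrictions to any two sets further apart than some fixed distance are independent.

Every model satisfies $\gamma(o)=0$, $\gamma\geq0$ and
\[
2\,\Cov(h)+\gamma(h)=\tfrac12\mathrm{Var}[Z(o)+Z(h)\mid o,h\in\Xi]+\tfrac12(E(h)-E(-h))^2\geq0 .
\]
Equality at a lag means that the difference or the sum of the two marks is deterministic. We exclude these cases.

\begin{definition}
A triple $(E,\Cov,\gamma)$ of even real functions on a window or on $\RR^d$ is \emph{admissible} if $\gamma(o)=0$, $\gamma(h)>0$ for $h\neq o$, and $2\,\Cov(h)+\gamma(h)>0$ for all $h$.
\end{definition}

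A \emph{covariance function} is a continuous, real, even, positive definite function on $\RR^d$. A \emph{bounded variogram} is a function $v(o)-v$ with a covariance function $v$. Let $\cB$ be the Banach algebra of Fourier transforms of finite complex measures on $\RR^d$, normed by total variation. Its real even elements are the differences of two covariance functions. For a window $W$, let $\cB(W)$ consist of the restrictions to $W$ of the elements of $\cB$.

We use the following classical facts \cite{Rud}. The algebra $\cB(W)$ contains the smooth functions, and membership in it is a local property. By the Wiener--L\'evy theorem, $1/u$ and $\log u$ belong to $\cB(W)$ whenever $u\in\cB(W)$ is positive. Likewise $\log u\in\cB$ if $u>0$ is a positive constant plus the Fourier transform of an integrable function.

\section{A Bochner theorem for the mark covariance function}\label{sec:bochner}

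\begin{definition}
A stationary random closed set is \emph{tame} if $C>0$ on $\RR^d$ and $\log C\in\cB$.
\end{definition}

By the last fact above, $\Xi$ is tame whenever $C>0$ and the indicator of $\Xi$ has a spectral density. In particular it suffices that $C>0$ and that $C-p^2$ is integrable.

\begin{theorem}\label{thm:bochner}
A function $f:\RR^d\to\RR$ is the mark covariance function of a model with tame domain if and only if
\begin{equation}\label{eqn:rep}
f(h)=\varphi(h)\,\ee^{g(h)},\qquad h\in\RR^d,
\end{equation}
for a covariance function $\varphi$ and a bounded variogram $g$. The model can be chosen with bounded continuous marks and $E\equiv0$.
\end{theorem}

With $\ee^{-g}$ in place of $\ee^{g}$, formula (\ref{eqn:rep}) describes the covariance functions of ordinary random fields. The whole effect of conditioning is thus a change of sign.

\begin{example}
Let $f$ be real and even with $f(o)>0$, and suppose that $f$ has a signed spectral density bounded in modulus by $c(1+\|\xi\|)^{-d-\alpha}$ for some $\alpha\in(0,2)$. Any linear combination of Mat\'ern covariance functions that is positive at $o$ is of this kind. Then $f$ has the form (\ref{eqn:rep}).

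Indeed, $f=\ee^{u_1-u_2}$ on a small window, with covariance functions $u_1,u_2$. Let $\beta$ be the product of $\exp(-\|h\|^\alpha)$ and a nonzero covariance function supported in this window. The spectral density of $\beta$ is at least $c'(1+\|\xi\|)^{-d-\alpha}$, so $f+A\beta$ is positive definite for large $A$. Put $v=A\beta\ee^{u_2}$. Then $fv=A\beta\ee^{u_1}$, and
\[
f\ee^v=(f+A\beta)+A\beta(\ee^{u_1}-1)+fv\sum_{n\geq2}\frac{v^{n-1}}{n!}
\]
is a covariance function. Take $g=v(o)-v$.
\end{example}

For large domains tameness is automatic, and the failure of positive definiteness is limited by the uncovered fraction of space.

\begin{theorem}\label{thm:half}
(a) If $p>1/2$, then $\Xi$ is tame, and $\Cov$ is the Fourier transform of a signed measure whose negative part has mass at most
\[
\frac{2p(1-p)}{(2p-1)^2}\,\Cov(o).
\]
(b) For every $\eps>0$ there is a mixing model with marks in $\{0,1\}$, $p>1/2-\eps$ and $\inf C>0$ such that $\Cov\notin\cB$. In particular, $\Cov$ is not of the form (\ref{eqn:rep}).
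\end{theorem}

\section{Joint realisability}\label{sec:joint}

For a random field, $E$ is constant and $\gamma=\Cov(o)-\Cov$. No trace of these relations survives for random marked sets. The model behind Theorem \ref{thm:bochner} is in general not ergodic. The next theorem yields finitely dependent models, whose characteristics can be estimated from a single realisation.

\begin{theorem}\label{thm:joint}
(a) An admissible triple $(E,\Cov,\gamma)$ on a window $W$ is realised on $W$ by some model if and only if
\begin{equation}\label{eqn:reg}
E,\Cov\in\cB(W)\quad\text{and}\quad\gamma\text{ is continuous on }W.
\end{equation}
(b) An admissible triple on $\RR^d$ is realised on $\RR^d$ by a finitely dependent model if and only if (\ref{eqn:reg}) holds for every window and, outside some bounded set,
\begin{equation}\label{eqn:far}
E(h)=E(o),\qquad\Cov(h)=0,\qquad\gamma(h)=\Cov(o).
\end{equation}
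In both parts the model can be chosen symmetric and finitely dependent, and also isotropic if the three functions are radial.
\end{theorem}

\begin{corollary}\label{cor:compact}
A continuous even real function $f\not\equiv0$ with compact support is realised on $\RR^d$ as a mark covariance function if and only if $f(o)>0$ and the Fourier transform of $f$ is integrable.
\end{corollary}

\begin{remark}
The difference between $\Cov$ and $\gamma$ in (\ref{eqn:reg}) is a matter of moments. If the marks have a finite fourth moment, then also $\gamma\in\cB(W)$ by Lemma \ref{lem:reg} below. Heavy-tailed marks are therefore needed for a general continuous $\gamma$.
\end{remark}

\section{Preferential samples of Gaussian random fields}\label{sec:gauss}

We now prescribe the field and let only the domain vary. Throughout this section, $Z$ is a stationary Gaussian random field on $\RR^d$ with continuous paths and variogram $\gamma_Z$. We assume that it has a spectral density bounded below by $c(1+\|\xi\|)^{-N}$ for some $c,N>0$.

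A \emph{sample} of $Z$ is a model $(\Xi,Z|_\Xi)$ for which the pair $(\Xi,Z)$ is jointly stationary. The set $\Xi$ may depend on $Z$ and on further randomness. The sample is \emph{mixing} if the pair is. A stationary continuous Gaussian field is \emph{locally equivalent} to $Z$ if, on every ball, the two laws are mutually absolutely continuous.

\begin{theorem}\label{thm:gauss}
Let $(E,\Cov,\gamma)$ be admissible on a window $W$. Suppose that, in some neighbourhood of $o$, $\gamma$ equals the variogram of $Z$ or of a field locally equivalent to $Z$. Then the triple is realised on $W$ by a sample of $Z$ if and only if $E,\Cov,\gamma\in\cB(W)$. The sample can be chosen symmetric and mixing.
\end{theorem}

Some condition at the origin is necessary.

\begin{proposition}\label{prop:germ}
For every sample of $Z$ with $p>0$, the quotient $\gamma(h)/\gamma_Z(h)$ is bounded away from $0$ and $\infty$ as $h\to o$. If $\gamma_Z(h)/\|h\|^2\to\infty$, the quotient tends to $1$.
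\end{proposition}

For the standard family of geostatistics the two statements match. A \emph{Mat\'ern field} with parameters $(m,\sigma,a,\nu)$ is a Gaussian field with mean $m$ and covariance function $\sigma^22^{1-\nu}\Gamma(\nu)^{-1}(a\|h\|)^\nu K_\nu(a\|h\|)$, where $\sigma,a,\nu>0$.

\begin{corollary}\label{cor:matern}
Let $d\leq3$, let $W$ be a window, and let $Z$ and $Z'$ be Mat\'ern fields with parameters $(m,\sigma,a,\nu)$ and $(m',\sigma',a',\nu')$. The mean, covariance function and variogram of $Z'$ are realised on $W$ by a sample of $Z$ if and only if
\[
\min(\nu,\nu')>1\qquad\text{or}\qquad\big(\nu=\nu'\ \text{ and }\ \sigma^2a^{2\nu}=\sigma'^2a'^{2\nu}\big).
\]
The sample can be chosen symmetric and mixing.
\end{corollary}

For these samples $E$ and $V$ are constant on $W$, which is the property examined by the tests for independence of marks and locations in \cite{SRD}. Nevertheless the apparent mean and variance are arbitrary. The quantity $\sigma^2a^{2\nu}$ is the microergodic parameter of Zhang \cite{Zha}. There it limits inference from one bounded region. Here the same limit appears although the data extend over all of $\RR^d$.

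\section{Proofs}\label{sec:proofs}

\subsection{Mixtures with lag-dependent weights}

Let $I=\mathbf 1_\Xi$, and let $Y=Z$ on $\Xi$ and $Y=0$ elsewhere. Put
\[
\Phi(a,b)=\Big(1,\ \frac{a+b}2,\ ab,\ \frac{(a-b)^2}2\Big).
\]
The \emph{moment function} of a model is the even function
\[
M(h)=(C,H,K,\Gamma)(h)=\EE\big[I(o)I(h)\,\Phi(Y(o),Y(h))\big].
\]
Where $C>0$, we call $M/C$ the \emph{profile}. For a symmetric model it equals $(1,E,\kappa,\gamma)$. Moment functions are linear under mixtures. Intersecting the domain with an independent stationary random closed set multiplies $M$ by the set covariance of that set.

Given a window $W$ and a random compact marked set $(X,z)$ inside a fixed ball, we can place copies of $(X,z)$ at the points of a uniformly shifted lattice $L\ZZ^d$. For large $L$ this \emph{lattice model} satisfies
\begin{equation}\label{eqn:grain}
M(h)=L^{-d}\,\EE\int_{X\cap(X-h)}\Phi(z(x),z(x+h))\,\dd x,\qquad h\in W.
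\end{equation}
The copies need not be independent for this formula.

\begin{lemma}\label{lem:reg}
The functions $C$, $H$, $K$ and $h\mapsto\EE[Y(o)I(h)]$ belong to $\cB$. The function $\Gamma$ is continuous, and it belongs to $\cB$ if $\EE Y(o)^4<\infty$. On $\{C>0\}$, the product $C^2\Cov$ agrees with a covariance function.
\end{lemma}

\begin{proof}
The fields $I$, $Y$, $Y^2$ are measurable and jointly stationary. So they are continuous in probability, and in mean square when square integrable. By Bochner's theorem and polarisation, mixed second moments of the square integrable ones belong to $\cB$. The claims on
\[
\Gamma(h)=\tfrac12\EE[Y(o)^2(I(h)+I(-h))]-K(h)
\]
follow, continuity by dominated convergence. Finally, let $(I',Y')$ be an independent copy of $(I,Y)$. The field $(YI'-Y'I)/\sqrt2$ has covariance function
$K(h)C(h)-\EE[Y(o)I(h)]\,\EE[I(o)Y(h)]=C(h)^2\Cov(h)$.
\end{proof}

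Let $\cS$ be the cone of nonnegative multiples of set covariances of stationary random closed sets. It contains the nonnegative constants and is closed under sums and products. It is also closed under exponentiation: the intersection of a Poisson$(\lambda)$ number of independent sets with set covariance $C_1$ has set covariance
\begin{equation}\label{eqn:poisson}
\ee^{-\lambda}\,\ee^{\lambda C_1}.
\end{equation}
Here the empty intersection is $\RR^d$.

The square wave formula in the next lemma is known; compare \cite[Example 1]{ELMM}. Inverting such a transform is an idea familiar from Krivine's proof of Grothendieck's inequality \cite{Kri}.

\begin{lemma}\label{lem:quot}
(a) For every covariance function $v$, the function
\[
Sv(h)=\frac{\pi^2}8v(o)+\sum_{k\geq1\text{ odd}}\frac{v(kh)}{k^2}
\]
belongs to $\cS$.

(b) Every positive even $u\in\cB(W)$ is, on $W$, a quotient of two positive elements of $\cS$.
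\end{lemma}

\begin{proof}
(a) Let $U$ be uniform on $[0,2\pi]$. The set $\{x:\cos(\langle\xi,x\rangle+U)\geq0\}$ has set covariance $\frac14+\frac2{\pi^2}\sum_{k\text{ odd}}k^{-2}\cos(k\langle\xi,h\rangle)$. Integrate over $\xi$ with respect to the spectral measure of $v$.

(b) Consider the operator $Jv=\sum_{k\text{ odd}}k^{-2}v(k\,\cdot)$ on the Banach space of real even elements of $\cB$. It differs from the identity by at most $\pi^2/8-1<1$ in norm, so it is invertible. Hence $\log u=Jv_1-Jv_2$ on $W$ with covariance functions $v_1,v_2$. Since $Sv_i-Jv_i$ is constant, $\log u=s_1-s_2$ with $s_1,s_2\in\cS$. Thus $u=\ee^{s_1}/\ee^{s_2}$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $M_1,\dots,M_n$ be moment functions of models, and let $u_1,\dots,u_n\in\cB(W)$ be positive and even. There is a model whose moment function on $W$ is $G\sum_iu_iM_i$ for some function $G>0$. If the given models are samples of one field, so is the new one.
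\end{lemma}

\begin{proof}
Write $u_i=s_i/s_i'$ as in Lemma \ref{lem:quot}, and put $G=c\prod_js_j'$. Then $Gu_i\in\cS$, say $Gu_i=\pi_iC_i'$ with $\pi_i>0$ and a set covariance $C_i'$. Choose $c$ so that $\sum\pi_i=1$. With probability $\pi_i$, take the $i$th model and intersect its domain with an independent set having set covariance $C_i'$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose a model has $C>0$ and profile $T$ on $B_R(o)$. Then so does some symmetric finitely dependent model, which can be taken isotropic if $T$ is radial. If the given model is a sample of a field $Z$ as in Section \ref{sec:gauss}, then so does some symmetric mixing sample of $Z$.
\end{lemma}

\begin{proof}
Reflect the model with probability $1/2$, or apply a uniform orthogonal map in the radial case. This preserves the profile. A stationary Gaussian field is invariant in law under reflection, so reflected samples are samples.

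From an independent stationary Poisson process delete every point that has a neighbour within distance $3R$. Around each remaining point $y$, fill $B_R(y)$ with an independent copy of the restriction of the model to $B_R(o)$. The result is finitely dependent and has the required invariance. Different balls are more than $R$ apart. Thus on $B_R(o)$ the moment function is only multiplied by the positive probability that $o$ and $h$ lie in a common ball.

For a sample, represent $(Z,\Xi\cap B_R(o))$ in law as $(Z,\Psi(Z,\omega))$, with $\Psi$ measurable and $\omega$ independent and uniform. In $B_R(y)$ use the set $y+\Psi(Z(y+\cdot),\omega_y)$, with independent $\omega_y$. The computation of the profile is unchanged. The new pair is a factor of $Z$ and an independent marked Poisson process, both of which are mixing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bochner}}

Let $\Xi$ be tame, and write $2\log C=v_1-v_2$ with covariance functions $v_1,v_2$. By Lemma \ref{lem:reg}, $\varphi=\ee^{-v_1(o)}\,\ee^{v_2}\,C^2\Cov$ is a covariance function, and $\Cov=\varphi\,\ee^{v_1(o)-v_1}$.

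Conversely, let $f=\varphi\,\ee^{v(o)-v}$, where we may assume $\varphi\not\equiv0$. Write $Sv=\lambda C_1$ with a set covariance $C_1$. Let $\Xi$ be the intersection of $N$ independent sets with set covariance $C_1$, where $N$ is Poisson$(\lambda)$. By (\ref{eqn:poisson}), $\log C=Sv-\lambda$, so $\Xi$ is tame. Since $Sv-v$ is a covariance function, so is
\[
k=fC=\ee^{v(o)-\lambda}\,\varphi\,\ee^{Sv-v}.
\]
Let $\eta$ follow the normalised spectral measure of $k$, and let $U$ be uniform on $[0,2\pi]$, independently of each other and of everything else. Put
\[
Z(x)=\mathbf 1_{\{N=0\}}\sqrt{2\ee^{\lambda}k(o)}\,\cos(\langle\eta,x\rangle+U).
\]
On $\{N=0\}$ we have $\Xi=\RR^d$. Hence $E\equiv0$ and $K=k$, so $\Cov=k/C=f$.
\qed

\subsection{Proof of Theorem \ref{thm:half}}

(a) We have $C=p^2(1+x)$ with a covariance function $x$ of norm $x(o)=(1-p)/p<1$. Thus $C>0$, and the power series of $\log(1+x)$ and $1/(1+x)$ converge in $\cB$. In particular $\|1/C\|\leq1/(p(2p-1))$. By Lemma \ref{lem:reg}, $\|C^2\Cov\|=p^2\Cov(o)$. Hence $\|\Cov\|\leq\Cov(o)/(2p-1)^2$. The negative mass is $(\|\Cov\|-\Cov(o))/2$.

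(b) We use the Wiener--Pitt phenomenon, in the form of two classical theorems.
\begin{itemize}
\item There is a compact perfect set $Q\subset\RR$, linearly independent over the rationals, which carries a probability measure whose Fourier transform vanishes at infinity \cite{Rud60}.
\item For such $Q$, every linear functional of norm at most $1$ on the continuous measures concentrated on $Q\cup(-Q)$ extends to a nonzero multiplicative linear functional on the measure algebra of $\RR$; see \cite{HK} and \cite[Section 5.4]{Rud}.
\end{itemize}
Split $Q$ into two disjoint Borel parts of positive measure. Restrict the measure to them, normalise and symmetrise. This gives continuous symmetric probability measures $\sigma_1,\sigma_2$ on disjoint subsets of $Q\cup(-Q)$. Their Fourier transforms $\rho_1,\rho_2$ still vanish at infinity. For each complex $z$ with $|z|<1$, the second theorem gives a multiplicative functional $\chi$ on $\cB$ (in dimension one) with
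\begin{equation}\label{eqn:chi}
\chi(\rho_1)=z,\qquad\chi(\rho_2)=1.
\end{equation}

Let $P_t(\rho)$ be the probability that two standard normal variables with correlation $\rho$ both exceed $t$. By Mehler's formula, $P_t$ is a power series with nonnegative summable coefficients. We claim that, for $t>0$, it takes negative values arbitrarily close to $0$ in the open unit disc.

Otherwise it omits some interval $[-\delta,0]$, by the open mapping theorem. Then $P_t/(P_t+\delta)$ omits $(-\infty,0]$, and its square root has positive real part. Harnack's inequality gives $P_t(\rho)\geq c(1+\rho)^2$ for $-1<\rho<0$. But the sum of the two variables must exceed $2t$, so $P_t(\rho)\leq\exp(-t^2/(1+\rho))$. This contradiction proves the claim.

Choose $t_1>0$ with $p_1=P_{t_1}(1)>1/2-\eps$. Choose $z$ in the disc with $P_{t_1}(z)<0$, and then $t_2$ such that $p_2=P_{t_2}(1)$ satisfies $p_2+(1-p_2)P_{t_1}(z)=0$. Let $X_1,X_2$ be independent centred Gaussian fields with covariance functions $\prod_{l=1}^d\rho_i(h_l)$. They are smooth and mixing. Put
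\[
\Xi=\{X_1\geq t_1\}\cup\{X_2\geq t_2\},\qquad Z=\mathbf 1_{\{X_2\geq t_2\}}.
\]
Then $p\geq p_1$. Also $\inf C>0$, since $C$ is continuous and positive and tends to $p^2$. On the first coordinate axis, with $C_i=P_{t_i}(\rho_i)$, we have
\begin{align*}
C&=1-2(1-p_1)(1-p_2)+(1-2p_1+C_1)(1-2p_2+C_2),\\
C^2\Cov&=C_2C-\big(C_2+p_1(p_2-C_2)\big)^2 .
\end{align*}
By (\ref{eqn:chi}), $\chi(C)=p_2+(1-p_2)P_{t_1}(z)=0$, whereas $\chi(C^2\Cov)=-p_2^2\neq0$. This is impossible if the restriction of $\Cov$ to the axis is the Fourier transform of a finite measure. Hence $\Cov\notin\cB$.
\qed

\subsection{Proof of Theorem \ref{thm:joint}}

We first approximate the target uniformly. Then we correct the variogram exactly, and finally the other two functions. The first step uses a thickened version of the two-point clusters familiar from point process theory.

\begin{lemma}\label{lem:approx}
Let $T'=(1,E',\kappa',\gamma')$ be continuous on $W$, with $(E',\kappa'-E'^2,\gamma')$ admissible, and let $\eta>0$. There is a model with $C>0$ on $W$ whose profile differs from $T'$ by less than $\eta$ in each coordinate, and whose mark variogram is strictly less than $\gamma'$ on $W\setminus\{o\}$.
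\end{lemma}

\begin{proof}
If $x_3\geq0$ and $x_2+x_3/2>x_1^2$, then $(1,x_1,x_2,x_3)=\EE\,\Phi(s+t,s-t)$, where
\begin{equation}\label{eqn:hull}
t=\sqrt{x_3/2},\qquad s=x_1\pm\sqrt{x_2+x_3/2-x_1^2}
\end{equation}
with a fair random sign.

We attach a model to each $h_0\in W$. For $h_0=o$, take $\Xi=\RR^d$ with a spatially constant random mark, so that the profile is constantly $T'(o)$. For $h_0\neq o$, take the lattice model of two balls of radius $\|h_0\|/8$ about $o$ and $h_0$, with constant marks $s+t$ and $s-t$. Its profile is constant near $\pm h_0$. By (\ref{eqn:hull}) we can make this constant equal to $T'(h_0)$ with the last coordinate slightly lowered. In both cases the required properties hold on a symmetric open neighbourhood of $h_0$, and $\Gamma$ vanishes near $o$.

Take finitely many of these models whose neighbourhoods cover $W$, and a subordinate smooth even partition of unity $(\psi_i)$. Apply Lemma \ref{lem:mix} with $u_i=\psi_i+\delta$. As $\delta\to0$, the profile converges uniformly to $\sum\psi_iM_i/\sum\psi_iC_i$, which has the required properties. By compactness, the approximation therefore holds for small $\delta$. So does the strict inequality outside a neighbourhood of $o$ on which all $\Gamma_i$ vanish. Inside that neighbourhood it is trivial.
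\end{proof}

\begin{lemma}\label{lem:spike}
Let $\theta$ be continuous and even on $W$, zero at $o$ and positive elsewhere. There is a model with $C>0$, $E=0$, $\gamma=\theta$ and $|\kappa|\leq2\max\theta$ on $W$.
\end{lemma}

\begin{proof}
We construct models with moment functions $(C_j,0,K_j,\Gamma_j)$ and weights $w_j>0$ such that each residual
\[
r_j=\theta\Big(1+\sum_{i\leq j}w_iC_i\Big)-\sum_{i\leq j}w_i\Gamma_i
\]
is again continuous, even, zero at $o$ and positive elsewhere on $W$. Here $r_0=\theta$.

Given $r=r_{j-1}$, put $m=\max r$. Extend $r$ to a continuous even function $\RR^d\to[0,m]$ with compact support. Choose $\delta>0$ such that $|r(x)-r(y)|<m/8$ for $\|x-y\|\leq\delta$. Let $F=\{r\geq U\}$, with $U$ uniform on $[m/8,9m/8]$. This compact symmetric set is disjoint from $B_\delta(o)$, and $\PP(x\in F)=(r(x)-m/8)_+/m$.

Take the lattice model of $B_\delta(o)\cup F$, with mark $0$ on $F$ and mark $\pm b$ on $B_\delta(o)$, the sign being fair and independent. Put $w_j=m/(4\max\theta)$, and choose $b$ such that $w_jb^2L^{-d}\,\mathrm{vol}\,B_\delta(o)=m$. By (\ref{eqn:grain}), $w_jK_j(o)=m$, and $w_j\Gamma_j(h)$ is the average of $(r-m/8)_+$ over $B_\delta(h)$. Hence
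\[
r(h)-m/4\leq w_j\Gamma_j(h)<r(h),\qquad h\in W\setminus\{o\}.
\]
Since $0\leq\theta w_jC_j\leq m/4$, the new residual has the stated properties, and $\max r_j\leq m/2$.

It follows that $r_j\to0$, $\sum w_j<\infty$ and $\sum w_jK_j(o)\leq2\max\theta$. Mix the model $\Xi=\RR^d$, $Z=0$ and the models above with probabilities proportional to $1,w_1,w_2,\dots$. The mixture has square integrable marks and mark variogram $\theta$. The bound on $\kappa$ follows from $|K_j|\leq K_j(o)$.
\end{proof}

We turn to the theorem. Condition (\ref{eqn:reg}) is necessary by Lemma \ref{lem:reg}. Condition (\ref{eqn:far}) is necessary for finitely dependent models by independence.

(a) Assume (\ref{eqn:reg}), and put $\kappa=\Cov+E^2$ and $T=(1,E,\kappa,\gamma)$. By compactness of $W$, for small $\eps>0$ the function
\[
T'=\frac{T-\eps\,(2,0,\frac12,0)}{1-2\eps}
\]
satisfies the assumptions of Lemma \ref{lem:approx}. Apply that lemma with $\eta=\eps/10$. It gives a model with moment function $M_1$ and profile $T_1=(1,E_1,\kappa_1,\gamma_1)$.

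The function $\theta=(\gamma-(1-2\eps)\gamma_1)/\eps$ satisfies the assumptions of Lemma \ref{lem:spike}, and $\theta\leq1/10$. We get a model with moment function $M_2$ and profile $T_2=(1,0,\kappa_2,\theta)$, where $|\kappa_2|\leq1/5$. Therefore
\[
T=(1-2\eps)T_1+\eps T_2+\eps\,(1,E_3,\kappa_3,0),\qquad|E_3|\leq\tfrac1{10},\quad|\kappa_3-\tfrac12|\leq\tfrac3{10}.
\]
By Lemma \ref{lem:reg} and (\ref{eqn:reg}), $E_3$ and $\kappa_3$ belong to $\cB(W)$. Moreover,
\[
(1,E_3,\kappa_3,0)=\frac{\kappa_3+E_3}2\,\Phi(1,1)+\frac{\kappa_3-E_3}2\,\Phi(-1,-1)+(1-\kappa_3)\,\Phi(0,0).
\]
The three coefficients are positive, and $\Phi(a,a)$ is the moment function of $\RR^d$ with constant mark $a$. Since $T_i=M_i/C_i$, we have written $T$ as a combination of five moment functions with positive even coefficients in $\cB(W)$. Lemma \ref{lem:mix} gives a model with profile $T$, and Lemma \ref{lem:local} completes the proof.

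(b) Let (\ref{eqn:far}) hold for $\|h\|\geq R$. By (a), take a symmetric model, isotropic in the radial case, that realises the triple on $B_{2R}(o)$. Place independent copies in balls of radius $R$ as in the proof of Lemma \ref{lem:local}, and condition on the centres. If $o$ and $h$ lie in one ball, the profile is $T(h)$. If they lie in different balls, then $\|h\|>R$, and by independence the profile is $(1,E(o),E(o)^2,\Cov(o))$, which is again $T(h)$. The first case has positive probability for $\|h\|<2R$, and the second for $\|h\|>R$. So $C>0$ and the profile is $T$ on all of $\RR^d$.
\qed

\begin{proof}[Proof of Corollary \ref{cor:compact}]
If $f$ is realised, then $C^2f$ is a nonzero covariance function, so $f(o)>0$. A compactly supported function that lies in $\cB(W)$ for every window has an integrable Fourier transform. Conversely, apply Theorem \ref{thm:joint}(b) with $E=0$ and a continuous even $\gamma$ that vanishes at $o$, exceeds $\max(0,-2f)$ elsewhere, and equals $f(o)$ far out.
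\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

Accepting or rejecting a region changes the law of the field there by a bounded density only. The next lemma shows that this is no restriction as far as second moments are concerned. For compact $X\subset\RR^d$, a \emph{quadratic} is a polynomial of degree at most two in finitely many values of a continuous function on $X$.

\begin{lemma}\label{lem:tilt}
Let $P$ be a Gaussian law on the continuous functions on $X$. Let $P'\ll P$ be a probability measure that lies between two positive multiples of some Gaussian law. Then there is a bounded measurable $D\geq0$ with $\int qD\,\dd P=\int q\,\dd P'$ for all quadratics $q$.
\end{lemma}

\begin{proof}
We show that $\int q\,\dd P'\leq A\int q_+\,\dd P$ for some $A$ and all quadratics $q$. The Hahn--Banach theorem then extends the left-hand side to $L^1(P)$ under the same bound. The extension is represented by a function $D$ with $0\leq D\leq A$.

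If there is no such $A$, there are quadratics with $\int q_n\,\dd P'>n\int(q_n)_+\,\dd P$ and $\int q_n^2\,\dd P'=1$. Then $(q_n)_+\to0$ in $P$-probability, hence in $P'$-probability, and hence in $L^1(P')$ by uniform integrability. As $\int q_n\,\dd P'>0$, we get $\int|q_n|\,\dd P'\leq2\int(q_n)_+\,\dd P'\to0$. But the $L^1$ and $L^2$ norms are equivalent on quadratics under a Gaussian law \cite[Theorem 5.10]{Jan}, and therefore under $P'$. This is a contradiction.
\end{proof}

Necessity in the theorem follows from Lemma \ref{lem:reg}. For sufficiency, put $T=(1,E,\Cov+E^2,\gamma)$. Let $Z^*$ be the locally equivalent field whose variogram equals $\gamma$ near $o$. For compact $X$, let $P$ and $P^*$ be the laws of $Z$ and $Z^*$ on $X$.

\emph{Step 1: blocks.} For $P'$ as in Lemma \ref{lem:tilt}, we call
\[
M_{X,P'}(h)=\int_{X\cap(X-h)}\int\Phi(z(x),z(x+h))\,P'(\dd z)\,\dd x
\]
a \emph{block}. At each point $y$ of a sparse, uniformly shifted lattice, retain $y+X$ with probability $D(Z(y+\cdot))/A$. By (\ref{eqn:grain}), the moment function of this sample is a positive multiple of $M_{X,P'}$ on $W$. By Lemma \ref{lem:reg}, the coordinates of a block lie in $\cB(W)$.

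For a block $M$ with first coordinate $C$, let its \emph{defect} $\Delta:W\to\RR^3$ consist of the last three coordinates of $M-CT$. By Lemmas \ref{lem:mix} and \ref{lem:local}, it suffices to find finitely many blocks with $\sum_iC_i>0$ on $W$, and positive even $u_i\in\cB(W)$, such that
\begin{equation}\label{eqn:defect}
\sum_iu_i\Delta_i=0\quad\text{on }W.
\end{equation}
Once the blocks are fixed, it is enough to solve (\ref{eqn:defect}) near each point. Local solutions can be patched by a smooth partition of unity and then replaced by $u_i(h)+u_i(-h)$.

We use the following observation. Suppose that some of the defects take values in a linear subspace near $h_0$, and that their values at $h_0$ span it positively. Then, near $h_0$, every function into this subspace with coordinates in $\cB(W)$ is a combination of these defects with positive coefficients that are locally in $\cB$. Indeed, choose positive constants that work at $h_0$, and adjust the coefficients of a basis by Cramer's rule.

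\emph{Step 2: prescribing levels.} Let $X$ consist of one or two disjoint balls of radius $\delta$. Describe a function on $X$ by its \emph{levels}, which are the values at the centres, and by its increments within each ball. By the assumption on the spectral density, smooth compactly supported functions lie in the Cameron--Martin space of $Z$. So $P$, and hence $P^*$, is quasi-invariant under the addition of a constant on each ball. No nontrivial linear combination of the levels is therefore a function of the increments. Thus, under $P^*$, the levels have a nondegenerate Gaussian law given the increments.

Keep the law of the increments, and make the levels independent of them and Gaussian, with prescribed means and covariance matrix $\delta^2$ times the identity. The resulting law $P'$ is Gaussian, and $P'\ll P^*\ll P$. So it defines a block.

\emph{Step 3: blocks for small lags.} Take $X=B_\delta(o)$ with mean level $a$. As $\delta\to0$, the profile at $o$ tends to $(1,a,a^2,0)$. The last coordinate of the defect vanishes near $o$, because the increments are those of $Z^*$. Since $\Cov(o)>0$, the point $(E(o),\Cov(o)+E(o)^2)$ is interior to the convex hull of the parabola $\{(a,a^2)\}$. Hence there are finitely many such blocks whose defects positively span $\RR^2\times\{0\}$ at every point of an open ball $U_0$ about $o$. We take $U_0$ so small that $\gamma$ is the variogram of $Z^*$ there.

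\emph{Step 4: blocks for the other lags.} Let $h_0\in W\setminus U_0$. Take $X=B_\delta(o)\cup B_\delta(h_0)$ with mean levels $a,b$. As $\delta\to0$, the profile at $h_0$ tends to $\Phi(a,b)$. By admissibility and (\ref{eqn:hull}), $T(h_0)$ is interior, in $\{1\}\times\RR^3$, to the convex hull of the range of $\Phi$. Hence finitely many such blocks have defects that positively span $\RR^3$ at $h_0$, and thus near $h_0$. By compactness, finitely many two-ball blocks serve for all of $W\setminus U_0$. Together with Step 3 this also gives $\sum_iC_i>0$ on $W$.

To each two-ball block $M_{X,P'}$ we add a partner. Lemma \ref{lem:tilt}, applied to $P^*$ and $P'$, gives a density $D^*$ with $0\leq D^*\leq A^*$. The probability measure $P''=(A^*+1-D^*)P^*/A^*$ lies between positive multiples of $P^*$. So it defines a block, and
\[
M_{X,P'}+A^*M_{X,P''}=(A^*+1)M_{X,P^*}.
\]
The last coordinate of the defect of $M_{X,P^*}$ vanishes on $U_0$.

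\emph{Step 5: local solutions.} Near a point of $U_0$, give each two-ball block the weight $1$ and its partner the weight $A^*$. The sum of these weighted defects lies in $\RR^2\times\{0\}$, and by the observation in Step 1 the blocks of Step 3 cancel it. Near a point of $W\setminus U_0$, select a positively spanning family from Step 4, give all other blocks the weight $1$, and apply the observation in $\RR^3$. This solves (\ref{eqn:defect}) near every point of $W$.
\qed

\subsection{Proof of Proposition \ref{prop:germ}}

The variable $N_h=(Z(h)-Z(o))/\sqrt{2\gamma_Z(h)}$ is standard normal. Since $C(h)\to p$, the Cauchy--Schwarz inequality gives
\[
\frac{\gamma(h)}{\gamma_Z(h)}=\frac{\EE[N_h^2I(o)I(h)]}{C(h)}=\frac{\EE[N_h^2I(o)]}p+o(1).
\]
The last expectation is at most $1$ and at least a positive constant that depends only on $p$.

Now let $\gamma_Z(h)/\|h\|^2\to\infty$. For smooth compactly supported $\psi$, the covariance of $N_h$ and $\int\psi Z$ is $O(\|h\|/\sqrt{\gamma_Z(h)})$, which tends to $0$. Hence $\EE[N_h^2F]\to\EE F$ for every bounded continuous function $F$ of finitely many such integrals. By density, the same holds for every square integrable function of $Z$. Take $F=\EE[I(o)\mid Z]$.
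\qed

\subsection{Proof of Corollary \ref{cor:matern}}

As $h\to o$, a Mat\'ern variogram is asymptotic to
\[
c_\nu\sigma^2a^{2\nu}\|h\|^{2\nu}\quad(\nu<1),\qquad
\tfrac12\sigma^2a^2\|h\|^2\log\frac1{\|h\|}\quad(\nu=1),\qquad
\frac{\sigma^2a^2\|h\|^2}{4(\nu-1)}\quad(\nu>1),
\]
with $c_\nu>0$. Necessity follows from Proposition \ref{prop:germ}.

For $d\leq3$, Mat\'ern fields with the same mean, the same $\nu$ and the same $\sigma^2a^{2\nu}$ are locally equivalent \cite[Theorem 2]{Zha}. The triple $(m',\Cov',\gamma')$ of $Z'$ is admissible, and its components lie in $\cB$. So Theorem \ref{thm:gauss} settles the second alternative.

Let $\nu,\nu'>1$. A Mat\'ern covariance function equals $\sigma^2\EE\exp(-\tau\|h\|^2)$, where $\tau=a^2/(4G_\nu)$ and $G_\nu$ is a standard gamma variable of shape $\nu$. For $\nu>1$ we have $\EE\tau<\infty$. The variogram divided by $\|h\|^2$ is then the covariance function
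\[
q(h)=\sigma^2\,\EE\int_0^\tau\ee^{-s\|h\|^2}\,\dd s,\qquad q(o)=\frac{\sigma^2a^2}{4(\nu-1)}.
\]
Let $q'$ be this function for $Z'$. If $a$ varies while $\sigma^2a^{2\nu}$ is fixed, $q(o)$ takes every positive value. So there are two fields locally equivalent to $Z$, with variograms $\gamma_i=\|h\|^2q_i$, such that $q_1(o)<q'(o)<q_2(o)$.

On a small ball about $o$ we then have $\gamma'=\lambda\gamma_1+(1-\lambda)\gamma_2$ with $\lambda=(q_2-q')/(q_2-q_1)$. Extend $\lambda$ from such a ball to an even element of $\cB(W)$ with values in $(0,1)$. Let $\psi$ be a smooth even function with values in $[0,1]$, supported in that ball and equal to $1$ near $o$. Put $\tilde\gamma_i=\psi\gamma_i+(1-\psi)\gamma'$. Then $\gamma'=\lambda\tilde\gamma_1+(1-\lambda)\tilde\gamma_2$ on $W$.

The triples $(m',\Cov',\tilde\gamma_i)$ are admissible, because $\Cov'>0$. By Theorem \ref{thm:gauss}, they are realised by samples of $Z$, with set covariances $C_1$ and $C_2$, say. Apply Lemma \ref{lem:mix} with $u_1=\lambda/C_1$ and $u_2=(1-\lambda)/C_2$, and then Lemma \ref{lem:local}.
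\qed

\begin{thebibliography}{99}
\bibitem{BKS} F. Ballani, Z. Kabluchko and M. Schlather. Random marked sets. \emph{Adv. Appl. Probab.} 44 (2012), 603--616. arXiv:0903.2388.
\bibitem{DMS} P. J. Diggle, R. Menezes and T. Su. Geostatistical inference under preferential sampling. \emph{J. R. Stat. Soc. C} 59 (2010), 191--232.
\bibitem{ELMM} X. Emery, C. Lantu\'ejoul, N. Mery and M. Maleki. Towards a complete characterization of indicator variograms and madograms. arXiv:2601.19800 (2026).
\bibitem{HK} E. Hewitt and S. Kakutani. A class of multiplicative linear functionals on the measure algebra of a locally compact Abelian group. \emph{Illinois J. Math.} 4 (1960), 553--574.
\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{Kri} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.} 31 (1979), 16--30.
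\bibitem{LR} R. Lachi\`eze-Rey. Realisability conditions for second-order marginals of biphased media. \emph{Random Structures Algorithms} 47 (2015), 588--604.
\bibitem{Mat} G. Matheron. Une conjecture sur la covariance d'un ensemble al\'eatoire. \emph{Cahiers de G\'eostatistique} 3, \'Ecole des Mines de Paris, 1993.
\bibitem{Rud60} W. Rudin. Fourier--Stieltjes transforms of measures on independent sets. \emph{Bull. Amer. Math. Soc.} 66 (1960), 199--202.
\bibitem{Rud} W. Rudin. \emph{Fourier Analysis on Groups}. Interscience, 1962.
\bibitem{Sch} M. Schlather. On the second-order characteristics of marked point processes. \emph{Bernoulli} 7 (2001), 99--117.
\bibitem{SRD} M. Schlather, P. J. Ribeiro Jr and P. J. Diggle. Detecting dependence between marks and locations of marked point processes. \emph{J. R. Stat. Soc. B} 66 (2004), 79--93.
\bibitem{WS} O. W\"alder and D. Stoyan. On variograms in point process statistics. \emph{Biometrical J.} 38 (1996), 895--905.
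\bibitem{Zha} H. Zhang. Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. \emph{J. Amer. Statist. Assoc.} 99 (2004), 250--261.
\end{thebibliography}

\end{document}
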